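# A short proof of the effective Kazhdan–Yom Din character formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aizenbud, Gourevitch, Kazhdan and Sayag expressed the character of a tempered representation of a reductive $p$-adic group as a fixed finite combination of conjugation averages of a matrix coefficient. Their formula holds once the radius of averaging exceeds a linear function of the level. We give a short proof of their theorem, in every characteristic, from classical facts only. The averages have a rational generating function, and its leading term at $z=1$ gives the character. We use neither the Kazhdan–Yom Din theorem nor any earlier effective result.

## 1. The theorem

We use the data of [1, §2.2], with lighter notation.

Let $G$ be the group of points of a connected reductive group over a non-Archimedean local field with uniformizer $\varpi$. Let $Z$ be its center and $\bar G=G/Z$. Fix a maximal split torus $A$, its centralizer $T$, and a minimal parabolic subgroup $B=TU$. Write $\Phi\supset\Phi^+\supset\Delta$ for the non-divisible, positive and simple roots, and $W$ for the Weyl group.

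Let $K$ be the stabilizer of a special vertex $x$ in the apartment of $A$ in the extended building. For $n\ge1$ let $K_n=G_{x,n}$ be the Moy–Prasad subgroup. These are the groups $G_0$ and $G_{-n}$ of [1]. The image of $K$ in $\bar G$ is given volume $1$.

Each root defines a homomorphism $\beta:T\to\mathbb Q$, with $\beta(\lambda(\varpi))=\langle\beta,\lambda\rangle$ for cocharacters $\lambda$ of $A$. Let $T^+$ be the set where all positive roots are $\ge 0$. Fix an integer $\mathfrak N\geq1$ such that every $\mathfrak N\beta$ is integer valued, and put
$$\Theta=\mathfrak N\sum_{\beta\in\Phi^+}\beta,\qquad \ell(g)=\Theta(t)\quad\text{for } g\in KtK,\ t\in T^+ .$$
The function $\ell$ descends to $\bar G$. For a smooth function $m$ on $G$ define
$$\mathcal A_k(m)(y)=\int_{g\in\bar G,\ \ell(g)\le k}m(gyg^{-1})\,dg .$$

Let $(\pi,V)$ be an irreducible smooth complex representation, with contragredient $V^\vee$. Put $V_n=V^{K_n}$, $V_n^\vee=(V^\vee)^{K_n}$ and $m_{v,w}(g)=\langle gv,w\rangle$. As in [1], a tempered representation is only required to be unitary after a twist by a character.

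**Theorem** ([1, Theorem A]). *There are $\gamma_1,\dots,\gamma_r\in\mathbb C$, not all zero, and an integer $c>0$ with the following property. For all $n\ge1$, $v\in V_n$, $w\in V_n^\vee$, and every compactly supported bi-$K_n$-invariant measure $f$ on $G$, the function*
$$\phi(k)=\sum_{i=1}^r\gamma_i\,\langle\mathcal A_{k+i}(m_{v,w}),f\rangle$$
*is constant for $k>cn$. If $\pi$ is tempered, then $r$ and the $\gamma_i$ can be chosen so that*
$$\phi(k)=\langle v,w\rangle\operatorname{tr}\pi(f)\qquad(k>cn).$$

### Previous work

Harish-Chandra [8, Theorem 9] expressed discrete series characters as averages of matrix coefficients. Kazhdan and Yom Din [10, Proposition 1.10] obtained a limit formula for all tempered representations. To my knowledge, the only previous proof of the theorem above is the one in [1]. It has four ingredients:

1. An effective recursion for matrix coefficients, imported from [2, Theorem C]. Its proof passes through cuspidal representations, parabolic induction and norm estimates.
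2. A calculus of recursive functions on lattice cones.
3. A stabilization theorem for the $K_n$-double cosets inside a $K$-double coset.
4. The Kazhdan–Yom Din theorem, imported and adapted to the balls $\{\ell\le k\}$.

In characteristic zero, Glazer, Lapid, Mao and Shusterman [7] obtain linear thresholds for the asymptotics of matrix coefficients that are even uniform in $\pi$. They use Howe's finiteness conjecture and motivic integration.

### What is new

The contribution here is the proof.

- Ingredient 1 gets a direct proof (Lemma 2). As in [2], we first generate $V_n$ effectively and then transport a relation in the Jacquet module. The new point is that this same relation already gives the effective generation. Word length replaces all norm estimates.
- Ingredients 2 and 3 are replaced by averaging over $K\times K$ and summing a power series (Proposition 3).
- Ingredient 4 is replaced by a one-line inequality and Schur's lemma (Proposition 4). The limit formula becomes a corollary.

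Summing over the Cartan decomposition by means of Jacquet modules is classical; see [6]. Applying Schur's lemma to a limiting form is the idea of [10, §2]. Abel-type regularizations of Schur orthogonality for real groups appear in [12] and [3].

## 2. Standard facts

The proof uses the following classical results.

**(F1) Iwasawa and Cartan decompositions** [13, §3.3]. We have $G=BK$, and $K$ contains representatives of $W$. Put $T_0=T\cap K$; then $T/T_0$ is a lattice. Let $D_t$ be the image of $KtK$ in $\bar G$. The sets $D_t$, for $t\in T^+/T_0Z$, partition $\bar G$. Only finitely many classes $t$ satisfy a given upper bound on all $\alpha(t)$, $\alpha\in\Delta$.

**(F2) Filtrations** [9, §§6.1, 13.2]. The root groups have decreasing filtrations $U_{\beta,h}$ with $tU_{\beta,h}t^{-1}=U_{\beta,h+\beta(t)}$ for $t\in T$. The groups $K_n$ are open and normal in $K$, and they form a neighborhood basis of $1$. Moreover $U_{\beta,n}\subset K_n$.

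**(F3) Fixers** [13, §3.1.1]. For $t\in T$ let $H_t=K\cap tKt^{-1}$, the fixer of $\{x,tx\}$. Then
$$H_t=(H_t\cap U^-)(H_t\cap U)(H_t\cap N_G(A)).$$
The first two factors are the products, in any order, of the groups $U_{\beta,\max(0,\beta(t))}$ over the negative and positive roots respectively.

**(F4) Triangle inequality** [5, (4.4.4)]. The Cartan projection is subadditive for the dominance order. Since $\Theta$ is positive on positive coroots, $\ell(gg')\le\ell(g)+\ell(g')$. Also $\ell(g^{-1})=\ell(g)$, because $\ell(t)=\frac{\mathfrak N}2\sum_{\beta\in\Phi}|\beta(t)|$ for all $t\in T$.

**(F5) Jacquet's theorems** [6]. Irreducible smooth representations are admissible and satisfy Schur's lemma. Their Jacquet modules are admissible and finitely generated.

**(F6) Temperedness** [14, Lemme II.1.5, §§III.2, III.4]. An irreducible tempered representation is unitary after a twist by a character. Each matrix coefficient $m$ of this twist satisfies $\int_{\bar G}|m|^2(1+\ell)^{-p}\,dg<\infty$ for some $p$.

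### Notation attached to a simple root

For $\alpha\in\Delta$ choose a cocharacter $\lambda_\alpha$ of $A$ that pairs positively with $\alpha$ and to zero with the other simple roots. Put $a_\alpha=\lambda_\alpha(\varpi)$. Let $M_\alpha N_\alpha\supset B$ be the corresponding maximal parabolic subgroup. Thus $M_\alpha\supset T$ is the centralizer of $\lambda_\alpha$, and $\beta(a_\alpha)\ge1$ for every root $\beta$ in $N_\alpha$. Put
$$N_\alpha(h)=a_\alpha^{-h}(K\cap N_\alpha)a_\alpha^{h},\qquad \delta_\alpha=[N_\alpha(0):N_\alpha(-1)] .$$
The compact open subgroups $N_\alpha(h)$ of $N_\alpha$ increase with $h$ and exhaust $N_\alpha$. For a multi-index $j=(j_\alpha)$ of non-negative integers, write $a^j=\prod a_\alpha^{j_\alpha}$ and $|j|=\sum j_\alpha$.

Let $S\subset T^+$ be a finite set of representatives for the classes with $0\le\alpha(s)\le\alpha(a_\alpha)$ for all $\alpha\in\Delta$. Put $\Delta_s=\{\alpha\in\Delta:\alpha(s)>0\}$. Given $t\in T^+$, divide each non-zero $\alpha(t)$ by $\alpha(a_\alpha)$, with remainder in $(0,\alpha(a_\alpha)]$. This gives
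$$\bar G=\bigsqcup_{s\in S}\ \bigsqcup_{j\in\mathbb Z_{\ge0}^{\Delta_s}}D_{sa^j}.\tag{1}$$

The next lemma is a form of Macdonald's volume formula [11, §3.2]. We include a proof in the present generality.

**Lemma 1.** *If $t\in T^+$ and $\alpha(t)>0$, then $\operatorname{vol}D_{ta_\alpha}=\delta_\alpha\operatorname{vol}D_t$.*

*Proof.* Since $K$ is the largest compact subgroup of $KZ$, we have $\operatorname{vol}D_t=[K:H_t]$.

An element of $H_t\cap N_G(A)$ fixes the vector $tx-x$. Its image in $W$ is therefore a product of reflections in simple roots vanishing on $t$, so the element lies in $M_\alpha$. Since $H_t\cap M_\alpha$ normalizes $H_t\cap N_\alpha=tN_\alpha(0)t^{-1}$, (F3) gives
$$H_t=(K\cap N_\alpha^-)\cdot(H_t\cap M_\alpha)\cdot tN_\alpha(0)t^{-1},$$
with unique factorization. Replacing $t$ by $ta_\alpha$ leaves the first two factors unchanged. It replaces the third by a subgroup of index $\delta_\alpha$. ∎

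## 3. A recursion with linear threshold

Let $e_n$ denote averaging over $K_n$. It commutes with $K$. Put
$$V_\alpha[h]=\operatorname{span}\{uy-y:\ u\in N_\alpha(h),\ y\in V\}.$$
If $t\in T^+$ and $i\ge h+n$, then $ta_\alpha^i$ conjugates $N_\alpha(h)$ into $K_n$, by (F2) and (F3). Hence
$$e_n\,t\,a_\alpha^{i}\,V_\alpha[h]=0\qquad(t\in T^+,\ i\ge h+n).\tag{2}$$

The Jacquet module $V/\bigcup_hV_\alpha[h]$ is generated by its finite-dimensional space of invariants under some compact open subgroup of $M_\alpha$, by (F5). The central element $a_\alpha$ preserves this space. So there is a monic polynomial $P_\alpha$ such that $P_\alpha(a_\alpha)$ kills the Jacquet module:
$$P_\alpha(a_\alpha)V\subset\bigcup_hV_\alpha[h].\tag{3}$$

Below, $C,C_1,C_2$ denote positive integers independent of $n$.

**Lemma 2.** *There is $C$ such that, for all $n\ge1$, $\alpha\in\Delta$ and $t\in T^+$,*
$$e_n\,t\,a_\alpha^{i}\,P_\alpha(a_\alpha)\,V_n=0\qquad(i\ge Cn).$$

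*Proof.* **Step 1: generating $V_n$.** Choose finite-dimensional $K$-stable subspaces $E_0\neq0$ and $E$ of $V$ with $sE_0\subset E$ for all $s\in S$. By irreducibility and (1), the vectors $ka^jy$ with $k\in K$ and $y\in E$ span $V$. Hence the vectors $k\,e_na^jy$ span $V_n$.

By (3) there is $h_0\ge0$ with $P_\alpha(a_\alpha)E\subset V_\alpha[h_0]$ for all $\alpha$. By (2),
$$e_na^jP_\alpha(a_\alpha)y=0\qquad(y\in E,\ j_\alpha\ge n+h_0).$$
If $j_\alpha\ge n+h_0+\deg P_\alpha$, this relation expresses $e_na^jy$ through vectors of the same form with smaller $j_\alpha$ and the other exponents unchanged. So only multi-indices with $|j|\le C_1n$ are needed. Since $e_n$ is an average of elements of $K$,
$$V_n\subset\operatorname{span}\{ka^jy:\ k\in K,\ y\in E,\ |j|\le C_1n\}.$$

Let $\Omega=K\cup\bigcup_\alpha Ka_\alpha K$. Since $G=BK$, we have $\Omega=\Sigma K$ for a finite set $\Sigma\subset B$. Since $K\Omega=\Omega$, we have $\Omega^p=\Sigma^pK$ for all $p\ge1$. Therefore
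$$V_n\subset\operatorname{span}\big(\Sigma^{C_1n}E\big).\tag{4}$$

**Step 2: each letter of $\Sigma$ has bounded cost.** Fix $\alpha$ and omit it from the notation. Write each $b\in\Sigma$ as $b=u_bm_b$ with $u_b\in N$ and $m_b\in M$. Choose $C_2$ such that $N(C_2)$ contains $u_b$ and $m_bN(0)m_b^{-1}$ for all $b\in\Sigma$.

Since $m_b$ commutes with $a$, we have $m_bN(h)m_b^{-1}\subset N(h+C_2)$. Thus $m_bV[h]\subset V[h+C_2]$.

For $i\ge0$ we have $a^ib=(a^iu_ba^{-i})\,m_ba^i$, and $a^iu_ba^{-i}\in N(C_2)$. So for every $y\in V$,
$$P(a)\,by\equiv m_b\,P(a)y\pmod{V[C_2]}.$$
Consequently, for $h\ge0$,
$$P(a)y\in V[h]\ \Longrightarrow\ P(a)\,by\in V[h+C_2].$$

Starting from $E$ and using (4), we obtain $P(a)V_n\subset V[h_0+C_1C_2n]$. Now apply (2). ∎

## 4. The generating function

For $v,v'\in V$ and $w,w'\in V^\vee$, define the formal power series
$$J(z)=J(v,w,v',w';z)=\int_{\bar G}\langle gv,w'\rangle\,\langle v',gw\rangle\,z^{\ell(g)}\,dg .$$
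The integrand is $Z$-invariant, and each coefficient is an integral over a compact set.

Let $P_\alpha^\vee$ be a polynomial as in (3) for $V^\vee$. Let $\rho$ and $\rho'$ run over the roots of $P_\alpha$ and $P_\alpha^\vee$, with multiplicity, and put
$$R_\alpha(X)=\prod_{\rho,\rho'}(1-\rho\rho'X),\qquad Q(z)=\prod_{\alpha\in\Delta}R_\alpha\big(\delta_\alpha z^{\Theta(a_\alpha)}\big).$$
Each $\Theta(a_\alpha)$ is positive, so $Q(0)=1$.

**Proposition 3.** *There is an integer $c>0$ such that, for every $n\geq1$ and all $K_n$-fixed $v,w,v',w'$, the series $Q(z)J(z)$ is a polynomial of degree at most $cn$.*

*Proof.* The integral of a function over $D_t$ is $\operatorname{vol}D_t$ times the average of its values at $ktk'$, for $k,k'\in K$. Here this is a finite average over $(K/K_n)^2$. The elements $k,k'$ only replace the four vectors by other $K_n$-fixed vectors, independently of $t$.

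By (1) and Lemma 1, $J$ is therefore a finite linear combination of series
$$z^{\Theta(s)}\,Y\big((\delta_\alpha z^{\Theta(a_\alpha)})_{\alpha\in\Delta_s}\big),\qquad 
Y(X)=\sum_{j\in\mathbb Z_{\ge0}^{\Delta_s}}\langle sa^jv,w'\rangle\langle v',sa^jw\rangle\,X^j,$$
where $s\in S$ and all four vectors are $K_n$-fixed.

Fix $\alpha\in\Delta_s$ and all exponents other than $j_\alpha$. Apply Lemma 2 to $V$ and $V^\vee$, with a common $C$. For $j_\alpha\ge Cn$, the two factors in the coefficient of $Y$ satisfy the linear recursions with characteristic polynomials $P_\alpha$ and $P^\vee_\alpha$. In the same range, their product satisfies the recursion with characteristic polynomial $\prod(X-\rho\rho')$. This is the Cayley–Hamilton theorem for the tensor product of the two companion matrices.

Thus $R_\alpha(X_\alpha)Y(X)$ has degree less than $Cn+\deg P_\alpha\deg P^\vee_\alpha$ in $X_\alpha$. Multiplication by polynomials in the other variables preserves this bound. Hence $Y(X)\prod_{\alpha\in\Delta_s}R_\alpha(X_\alpha)$ is a polynomial satisfying these bounds in all variables at once. Substitute $X_\alpha=\delta_\alpha z^{\Theta(a_\alpha)}$, and multiply by $z^{\Theta(s)}$ and the remaining factors of $Q$. Since $S$ is finite and $n\geq 1$, the claim follows. ∎

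## 5. The leading term at $z=1$

All the series $J$ are rational functions with common denominator $Q$. So there is a least integer $d\ge0$ such that $(1-z)^dJ(z)$ is regular at $z=1$ for every choice of the four vectors.

**Proposition 4.** *If $\pi$ is tempered, there is $\kappa>0$ such that, for all $v,w,v',w'$,*
$$(1-z)^dJ(v,w,v',w';z)\big|_{z=1}=\kappa\,\langle v,w\rangle\langle v',w'\rangle .$$

*Proof.* Twisting $\pi$ by a character does not change $J$. So assume that $V$ has an invariant inner product $(\cdot,\cdot)$, and write $y^*=(\cdot,y)\in V^\vee$ for $y\in V$. Then $V\otimes V^\vee$ is an irreducible admissible unitary representation of $G\times G$.

Extend $v\otimes w\mapsto m_{v,w}$ linearly to a map $\xi\mapsto m_\xi$ on $V\otimes V^\vee$, and put
$$J_{\xi,\eta}(z)=\int_{\bar G}m_\xi(g)\,\overline{m_\eta(g)}\,z^{\ell(g)}\,dg .$$
By (F6) this converges absolutely for $|z|<1$. If $w=y^*$, $\xi=v\otimes w'$ and $\eta=y\otimes v'^*$, then
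$$J_{\xi,\eta}(z)=J(v,w,v',w';z),\qquad(\xi,\eta)=\langle v,w\rangle\langle v',w'\rangle .$$
Hence the limit
$$L(\xi,\eta)=\lim_{z\to1^-}(1-z)^dJ_{\xi,\eta}(z)$$
exists for all $\xi,\eta$. It is a positive semidefinite Hermitian form.

*The form $L$ is non-zero.* If $d>0$, this follows from the minimality of $d$. If $d=0$, monotone convergence gives $L(\xi,\xi)=\int_{\bar G}|m_\xi|^2\,dg$, which is positive when $m_\xi\neq0$.

*The form $L$ is invariant.* Let $\xi'=(g_1,g_2)\xi$, so that $m_{\xi'}(g)=m_\xi(g_2^{-1}gg_1)$. By (F4), the substitution $g\mapsto g_2gg_1^{-1}$ changes $\ell$ by at most $p=\ell(g_1)+\ell(g_2)$. Therefore
$$z^{p}J_{\xi,\xi}(z)\le J_{\xi',\xi'}(z)\le z^{-p}J_{\xi,\xi}(z)\qquad(0<z<1).$$
Multiplying by $(1-z)^d$ and letting $z\to1$ gives $L(\xi',\xi')=L(\xi,\xi)$. Invariance follows by polarization.

By Schur's lemma, $L$ is a positive multiple of the inner product. ∎

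## 6. Proof of the theorem

Let $n,v,w,f$ be as in the theorem, and put $\psi(k)=\langle\mathcal A_k(m_{v,w}),f\rangle$. Since $\ell$ and $dg$ are invariant under inversion,
$$\psi(k)=\int_{\ell(g)\le k}\langle\pi(f)gv,gw\rangle\,dg .$$
We have $\pi(f)=e_n\pi(f)e_n$. So $\pi(f)$ is a finite sum $\sum_p\langle\,\cdot\,,w_p'\rangle v_p'$ with $v'_p\in V_n$ and $w'_p\in V_n^\vee$, and $\operatorname{tr}\pi(f)=\sum_p\langle v'_p,w'_p\rangle$. It follows that
$$\sum_{k\ge0}\psi(k)z^k=\frac{J_f(z)}{1-z},\qquad\text{where } J_f(z)=\sum_pJ(v,w,v_p',w_p';z).$$

Suppose that $\Gamma(z)=\sum_{i=1}^r\gamma_iz^{r-i}$ is such that $\Gamma J_f$ is a polynomial of degree at most $cn$. Taking the coefficient of $z^{k+r}$ in $\Gamma J_f/(1-z)$ gives
$$\sum_{i=1}^r\gamma_i\,\psi(k+i)=(\Gamma J_f)(1)\qquad(k>cn).\tag{5}$$
By Proposition 3 we may take $\Gamma=Q$. This polynomial is non-zero and independent of $n,v,w,f$, which proves the first assertion.

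Now let $\pi$ be tempered. Write $Q=(1-z)^eQ_1$ with $Q_1(1)\ne0$; then $e\ge d$. Take
$$\Gamma(z)=\frac{(1-z)^d\,Q_1(z)}{\kappa\,Q_1(1)},$$
which is again non-zero and independent of $n,v,w,f$. The function $\Gamma J_f$ is a constant multiple of $QJ_f/(1-z)^{e-d}$, and it is regular at $z=1$. So it is a polynomial of degree at most $cn$. By Proposition 4,
$$(\Gamma J_f)(1)=\sum_p\langle v,w\rangle\langle v_p',w_p'\rangle=\langle v,w\rangle\operatorname{tr}\pi(f).$$
Now (5) gives the second assertion. ∎

## 7. Two complements

**The number of terms.** A footnote to [1, Theorem A] remarks that $r$ can be bounded in terms of the Weyl group, independently of $\pi$. Our formula for $Q$ gives a precise version.

Embed $V$ in a representation induced from an irreducible cuspidal one. By the geometric lemma [4, 2.12], the Jacquet module of $V$ has a filtration with at most $|W|$ graded pieces, on each of which $a_\alpha$ acts by a scalar. So we can take $\deg P_\alpha\le|W|$, and likewise $\deg P_\alpha^\vee\le|W|$. Take $\lambda_\alpha$ to be the sum of the coroots of the roots $\beta\in\Phi$ in $N_\alpha$. Then in both parts of the theorem
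$$r\le1+\deg Q\le1+\mathfrak N\,b_\Phi,\qquad b_\Phi=|W|^2\sum_{\alpha\in\Delta}\sum_{\beta\in\Phi^+}\langle\beta,\lambda_\alpha\rangle .$$
The constant $b_\Phi$ depends only on $\Phi$, so it is bounded in terms of $W$.

The factor $\mathfrak N$ only reflects the scale chosen for $\ell$: one needs at most $1+b_\Phi$ non-zero coefficients. Indeed, $Q$ is a polynomial in $z^{\mathfrak N}$. In the tempered case, $|J_{\xi,\eta}(z)|^2\le J_{\xi,\xi}(|z|)J_{\eta,\eta}(|z|)$ shows that all poles on the unit circle have order at most $d$. So in §6 one may instead take $\Gamma$ to be a suitable constant multiple of $Q/(1-z^{\mathfrak N})^{e-d}$, which is again a polynomial in $z^{\mathfrak N}$.

**The limit formula.** Let $\pi$ be tempered. The series $J_{\xi,\xi}$ has non-negative coefficients. Proposition 4, the Hardy–Littlewood Tauberian theorem and polarization therefore give
$$\lim_{k\to\infty}k^{-d}\,\langle\mathcal A_k(m_{v,w}),f\rangle=\frac{\kappa}{d!}\,\langle v,w\rangle\operatorname{tr}\pi(f).$$
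This is the version of the Kazhdan–Yom Din formula that [1] takes as an input.
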